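# Screening of the QCD Pomeron and the Rate of Diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measured Pomeron intercept grows with the hard scale, and screening is often held responsible. Here the effect is calculated to all orders in the fan diagrams of leading-logarithmic, large-$N_c$ QCD, with full impact parameter dependence. In the high energy scaling limit the effective power of the total cross section and the fraction $R_D$ of large rapidity gap events obey $\lambda_{\rm eff}=\lambda_c[1+\log_2(1-R_D)]$, where $\lambda_c=3.065\,\alpha_sN_c/\pi$. The relation is independent of the target and survives a confinement cutoff. Without the cutoff, at fixed virtuality, $R_D$ tends to the pure number $0.131$, and the distribution of cut Pomerons is found in closed form.

## 1 Introduction

In his 1996 review of soft interactions, Levonian [1] collected the HERA measurements of the Pomeron intercept $1+\lambda$. He concluded that it leaves the soft value whenever a hard scale is present, but does not reach the BFKL prediction. He favoured a single Pomeron whose visible intercept may be lowered by screening, and left the size of the screening open.

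There are two reasons to return to this question. First, screening and diffraction come from the same multi-Pomeron diagrams, so each should constrain the other. Secondly, the diffractive fraction in deep inelastic scattering is nearly independent of energy, and this still has competing explanations [2].

Both points can be treated exactly in the approximation in which the BFKL intercept itself is derived, supplemented by all fan diagrams at large $N_c$. Section 2 recalls earlier work and states the results. Section 3 establishes the required properties of the parton cascade, and Section 4 derives the cross sections.

## 2 Diffraction and the Pomeron Intercept

### 2.1 Bare and Effective Intercepts

Let $\bar\alpha=\alpha_sN_c/\pi$ and $t=\bar\alpha Y$, where $Y$ is the total rapidity. The BFKL eigenvalue [3] is

$$\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma),$$

and the unscreened power is $\lambda_{\rm BFKL}=\bar\alpha\chi(1/2)=2.773\,\bar\alpha$.

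At the two-Pomeron level, the AGK rules [4] equate the screening correction to minus the diffractive cross section. This was applied to $F_2$ in Ref. [5]. In an eikonal model the Born intercept can likewise be extracted from the elastic fraction [6].

In QCD, fan diagrams are summed by the dipole cascade [7]. It gives the Balitsky–Kovchegov (BK) equation [8] for the total cross section and the Kovchegov–Levin equation [9] for diffraction. Travelling wave arguments [10] give a squared saturation scale proportional to $e^{m(t)}$, where

$$m(t)=vt-\frac{3}{2\gamma_c}\ln(1+t),\qquad v=\frac{\chi(\gamma_c)}{\gamma_c}=\chi'(\gamma_c). \tag{1}$$

Here $\gamma_c=0.6275$ and $v=4.883$. Note that $m'(t)>2$.

With impact parameter dependence, Coulomb tails make the cross section grow as a power of energy [11]. Numerical solutions and conformal symmetry give $Q_s^2\propto b^{-4}$ [12,13], from which the growth of the black disc has been estimated.

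For diffraction, Munier and Shoshi [14] argued that the ratio to the total cross section becomes energy independent, without finding its value. The most complete asymptotic results known to me are those of Le, Mueller and Munier [16], following Ref. [15]. They consider a dipole far smaller than $1/Q_s$ at fixed impact parameter. Using a single-exchange approximation and a phenomenological model of fluctuations, they obtain the gap distribution and weights proportional to $1/k(k-1)$ for $k\ge2$ participating dipoles. They also conjecture the delay of the front which generates these weights.

Their idea of counting participants is used in Section 3.4. Here no fluctuation model is assumed, the saturated region is included, and the impact parameter is integrated over.

### 2.2 Dipole Cascade and Rapidity Gaps

Transverse positions are complex numbers, in units of the target radius. A dipole $(x,y)$ has size $r=|x-y|$ and impact parameter $b=(x+y)/2$. It splits into $(x,z)$ and $(z,y)$ at the rate

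$$dP=\frac{d^2z}{2\pi}\,\frac{|x-y|^2}{|x-z|^2|z-y|^2} \tag{2}$$

per unit $t$, and the daughters evolve independently. Let $\delta$ be the size of the smaller daughter divided by that of its parent. Then $dP\le C\,d\delta/[\delta(1+\delta)^2]$, where $C$ denotes a constant which may change from line to line. The total rate is infinite, but $\int\delta\,dP$ is finite. The cascade is thus defined by following the larger daughter and starting a new line at each smaller one.

The BK amplitude is

$$N_t(x,y)=1-\Big\langle\prod_{i\ {\rm at}\ t}\,[1-N_0(x_i,y_i)]\Big\rangle . \tag{3}$$

The target enters through a continuous function $N_0$, with $0\le N_0\le1$ and $N_0\not\equiv0$. Fix $\mu\in(\gamma_c,1)$. Two treatments of long distances are considered.

* **Coulomb case.** The kernel is (2). The function $N_0$ is continuous also at infinity, and $N_0\le C\min(|x-y|,|1/x-1/y|)^{2\mu}$.
* **Confined case.** A splitting is vetoed if the gluon $z$ is farther than a fixed length $L$ from both $x$ and $y$. The target obeys $N_0\le Ch$, where $h=|x-y|^{2\mu}(e^{-|x|/L}+e^{-|y|/L})$.

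These conditions express colour transparency and the finite size of the target. No rotational symmetry is assumed.

Now require an intact target and a gap of at least $t_g/\bar\alpha$ units of rapidity. Evolve the projectile to $T=t-t_g$ and put $p_i=N_{t_g}(x_i,y_i)$ for its dipoles. Then [9,16]

$$\sigma_{\rm tot}=2\int d^2b\,\Big\langle1-\prod_i(1-p_i)\Big\rangle,\qquad
\sigma_D=\int d^2b\,\Big\langle\Big[1-\prod_i(1-p_i)\Big]^2\Big\rangle . \tag{4}$$

Elastic dipole scattering is included in $\sigma_D$, and $R_D=\sigma_D/\sigma_{\rm tot}$.

Each dipole at $T$ interacts inelastically, independently of the others, with probability $1-(1-p_i)^2$. Let $\sigma_k$ be the cross section for exactly $k$ such interactions, that is, for $k$ cut Pomeron fans at this rapidity. One has $\sum_{k\ge1}\sigma_k=\sigma_{\rm tot}-\sigma_D$.

### 2.3 Screening to All Orders

Define

$$\xi=r^2e^{m(t)},\qquad \eta=\xi^{\gamma_c}.$$

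For a virtual photon coupled to massless quarks, replace $r$ by $1/Q$. In both results below $T$ and $t_g$ tend to infinity, at arbitrary relative rates.

**Result 1.** *In the Coulomb and in the confined case there is a positive function $F$ such that, as $\eta$ tends to a finite positive value,*

$$\sigma_{\rm tot}\to F(\eta),\qquad
\sigma_D\to F(\eta)-\tfrac12F(2\eta),\qquad
\sigma_k\to-\frac{(-2\eta)^k}{2\,k!}F^{(k)}(2\eta). \tag{5}$$

*Put $\lambda_c=\bar\alpha\chi(\gamma_c)$ and $\Delta Y=\ln2/\lambda_c$. Let $\lambda_{\rm eff}$ be the mean slope of $\ln\sigma_{\rm tot}$ between $Y$ and $Y+\Delta Y$, at fixed $r$ or $Q$. Then, in the limit,*

$$\boxed{\ \lambda_{\rm eff}=\lambda_c\,\big[1+\log_2(1-R_D)\big].\ } \tag{6}$$

The function $F$ depends on the target, the projectile and $L$, but relation (6) does not. The Pumplin limit $R_D=1/2$ [17] corresponds exactly to $\lambda_{\rm eff}=0$.

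**Result 2.** *In the Coulomb case let $\xi\to\infty$ with $r$ or $1/Q$ bounded, for example at fixed virtuality. Put $a=1/(2\gamma_c)=0.797$. Then, with a constant $0<A<\infty$,*

$$\sigma_{\rm tot}\sim A\sqrt\xi\sim A\,r\,e^{vt/2}\,t^{-3/(4\gamma_c)}, \tag{7}$$

$$\boxed{\ R_D\to1-2^{\,a-1}=0.131,\ }\qquad
\frac{\sigma_k}{\sigma_{\rm tot}-\sigma_D}\to\frac{a\,\Gamma(k-a)}{k!\,\Gamma(1-a)} . \tag{8}$$

The last expression is the Sibuya distribution [18]. The growth law (7) is what one expects from Refs. [10–13], and here it receives a proof. To my knowledge, relation (6), the limits (8) and the impact-parameter-integrated identities for $\sigma_D$ and $\sigma_k$ in (5) are new.

## 3 Properties of the Dipole Cascade

The cascade without vetoes will be called *free*. Write $U_tf$ for the right side of (3) in the free cascade, with $N_0$ replaced by $f$.

### 3.1 The Largest Dipoles

In the free cascade let $\ell_i=r_i/r$ and $\rho_i=\ell_i^2e^{-m(t)}$, so that $r_i^2=\xi\rho_i$ at time $t$. The BFKL equation states that

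$$\Big\langle\sum_i\ell_i^{2\gamma}\Big\rangle=e^{t\chi(\gamma)},\qquad 0<\gamma<1. \tag{9}$$

One further moment bound is needed. Let $H_t$ be one plus twice the sum of the birth sizes of all smaller daughters produced up to $t$, in units of $r$. By the triangle inequality, $\sum\ell_i\le H_t$, and every dipole end lies within $rH_t$ of $x$. For $1\le p<2$ the mean growth rate of $H^p$ is

$$\sum_i\int dP\,[(H+2\delta\ell_i)^p-H^p]\le H^p\int dP\,[(1+2\delta)^p-1]\equiv K_pH^p .$$

The inequality holds because the bracket is convex in $\ell_i$ and vanishes at zero, so it is superadditive. The constant $K_p$ is finite. Integrating with a cutoff on $\delta$, and removing the cutoff by Fatou's lemma, gives

$$\langle H_t^p\rangle\le e^{K_pt}. \tag{10}$$

Put $V_i=t\chi(\gamma_c)-\gamma_c\ln\ell_i^2$. Observed at multiples of any time step, the $V_i$ form a non-lattice branching random walk which never dies out. By (1) and (9), after one step

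$$\Big\langle\sum e^{-V_i}\Big\rangle=1,\qquad \Big\langle\sum V_ie^{-V_i}\Big\rangle=0,\qquad \Big\langle\sum V_i^2e^{-V_i}\Big\rangle<\infty .$$

Moreover $X=\sum e^{-V_i}\le CH^{2\gamma_c}$ and $\tilde X=\sum\max(V_i,0)e^{-V_i}\le CH$. By (10), both $\langle X\ln_+^2X\rangle$ and $\langle\tilde X\ln_+\tilde X\rangle$ are finite. These are the hypotheses of the following published theorems, which allow infinitely many offspring.

**(a)** The martingale $\sum V_ie^{-V_i}$ converges to a limit $Z>0$ [19]. At any integer time $Z=\sum e^{-V_i}Z_i$, where the $Z_i$ are independent copies of $Z$, independent of the past. Its Laplace transform $\Phi(\omega)=\langle e^{-\omega Z}\rangle$ obeys $1-\Phi(\omega)\sim\omega\ln(1/\omega)$ as $\omega\to0$ (Ref. [20], Proposition 2.2 with Theorem 2.3).

**(b)** For $\mu>\gamma_c$ the sum $G_t(\mu)=\sum\rho_i^\mu$ obeys ${\rm Prob}(G_t\ge e^{\mu u/\gamma_c})\le C(1+u)e^{-u}$ for $u\ge1$, uniformly in $t$ (Ref. [20], Proposition 2.1). Hence

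$$\sup_t\,\langle G_t(\mu)^{\gamma/\mu}\rangle<\infty,\qquad 0<\gamma<\gamma_c<\mu<1 . \tag{11}$$

Small dipoles are therefore negligible. For $\gamma_c<\mu'<\mu$,

$$\sum_{\rho_i<\varepsilon}\rho_i^\mu\le\varepsilon^{\mu-\mu'}G_t(\mu'), \tag{12}$$

which tends to zero in probability as $\varepsilon\to0$, uniformly in $t$. Also, $\max\rho_i$ and the number of dipoles with $\rho_i\ge\varepsilon$ are bounded in probability.

**(c)** The points $u_i=\ln\rho_i$ converge in law to a Poisson process of intensity ${\rm const}\cdot Ze^{-\gamma_cu}du$, with an independent, identically distributed cluster attached to each point (Ref. [20], Theorem 1.1). Together with (b), this gives, for continuous $f$ with $0\le f(\rho)\le\min(1,C\rho^\mu)$,

$$\Big\langle\prod_i[1-f(\xi\rho_i)]\Big\rangle\to\Phi(c_f\,\xi^{\gamma_c}), \tag{13}$$

locally uniformly in $\xi$. The constant $c_f$ is positive unless $f\equiv0$. In particular, $\max\rho_i$ stays away from zero in probability.

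**(d)** Fix $\varepsilon>0$. Consider the event that some two dipoles with $\rho\ge\varepsilon$ have their last common ancestor at a time in $[\tau,t-\tau]$. Its probability vanishes when first $t\to\infty$ and then $\tau\to\infty$ [21].

These theorems concern discrete times. They extend to real $t$ as follows.

* For (11), condition on the integer part of $t$ and use (9) and Jensen's inequality.
* For (d), equations (9) and (12) show that, with high probability, all dipoles with $\rho\ge\varepsilon$ descend from dipoles with $\rho\ge\varepsilon'$ at the preceding integer time, if $\varepsilon'$ is small enough.
* The left side of (13) is continuous in $t$, since the summed change of the $\ell_i$ is bounded by the increment of $H_t$. It converges along the multiples of every time step, and so converges by the Croft–Kingman lemma [22].

### 3.2 Transverse Extent

Let $rD_t$ be the largest distance from $x$ of any dipole end produced up to $t$ in the free cascade. Between times $n$ and $n+1$, $D$ grows by at most

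$$\max_i\ell_iH^{(i)}\le\Big[\sum_i(\ell_iH^{(i)})^{2\mu}\Big]^{1/(2\mu)},$$

where the $H^{(i)}$ are independent copies of $H_1$. Apply Jensen's inequality at fixed $\ell_i$, then (10), then (11) with $\gamma=1/2$. The mean increment is at most $Ce^{m(n)/2}$. Summing over $n$ and using $m'>2$, we find

$$\langle rD_{t-\tau}\rangle\le C\sqrt\xi\,e^{-\tau},\qquad 0\le\tau\le t. \tag{14}$$

At fixed $\xi$, the cascade thus stays almost pointlike until the last few units of $t$.

Call $f(x,y)$ *admissible* if it is continuous and $0\le f\le\min(1,C|x-y|^{2\mu})$. Then $U_\tau f$ is admissible too. The bound follows from (9). Continuity follows by dominated convergence, because all free cascades are similar copies of one cascade. From $\min(1,u)\le u^{\gamma/\mu}$ and (11),

$$U_tf\le\langle\min(1,C\xi^\mu G_t)\rangle\le C\xi^\gamma,\qquad 0<\gamma<\gamma_c . \tag{15}$$

**Coulomb case.** The measure (2), and with it the free cascade, is covariant under the inversion $x\to1/x$. The inverted target is admissible, and the inverted dipole has size $r/|xy|$. Besides (15) we therefore have

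$$N_t(x,y)\le C\,\big(\xi/|xy|^2\big)^\gamma . \tag{16}$$

**Confined case.** An allowed splitting has $\delta r\le L$. It increases $\sum h$ by at most

$$\big[(1+e)\delta^{2\mu}+(1+\delta)^{2\mu}e^{\delta r/L}-1\big]h\le C\big[\delta+\delta^{2\mu}+\delta r/L\big]h,$$

where $r$ and $h$ refer to the parent. The integral over allowed splittings is at most $Kh$, with $K$ independent of $r$. Hence

$$N_\tau\le Ce^{K\tau}h. \tag{17}$$

Up to time $\tau$, only finitely many proposed splittings have both daughters longer than $L/2$, and almost surely none is exactly at the threshold. A sufficiently small change of $(x,y)$ leaves all vetoes unchanged. So $N_\tau$ is continuous, and admissible by (17).

The confined and free cascades coincide up to $t-\tau$ unless $2rD_{t-\tau}>L$. By (14),

$$|N_t-U_{t-\tau}N_\tau|\le C\sqrt\xi\,e^{-\tau}. \tag{18}$$

Put $d=\min(|x|,|y|)$. When $2rD_{t-\tau}\le L$, equation (17) bounds the conditional amplitude by $\min(1,Ce^{K\tau-d/L}\xi^\mu G_{t-\tau})$. Using (11) with $\gamma=1/2$,

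$$N_t\le C\sqrt\xi\,\big[e^{-\tau}+e^{(K\tau-d/L)/(2\mu)}\big].$$

Choose $\tau=d/(2KL)$. If this exceeds $t$, use instead (17) at time $t$, raised to the power $1/(2\mu)$. In either case, for some $c>0$,

$$N_t(x,y)\le C\sqrt\xi\,e^{-cd}. \tag{19}$$

### 3.3 Scaling at Fixed Impact Parameter

Let $t\to\infty$, let the dipole shrink to a point $b$, and let $\eta$ tend to a finite positive value. We show that in both cases

$$N_t(x,y)\to1-\Phi\big(\kappa(b)\,\eta\big),\qquad 0<\kappa(b)<\infty . \tag{20}$$

This is a representation of the Lalley–Sellke type [23]. The difficulty is that (13) involves only sizes, whereas the target also sees positions and directions.

Consider first $U_tf$ for an admissible $f$. Fix $\tau$ and modify each event as follows. Translate every dipole present at $t-\tau$, together with its descendants, so that its first end is at $b$. Then rotate each such family about $b$ by an independent uniform angle.

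The mean of $\prod(1-f)$ becomes $\langle\prod_i[1-f_\tau(r_i^2)]\rangle$, taken over dipoles at $t-\tau$. Here $f_\tau(r^2)$ is the angular average of $U_\tau f(b,b+re^{i\phi})$. By (13), this mean tends to $\Phi(\kappa_\tau\eta)$, with $\kappa_\tau$ independent of $\eta$. Three steps show that the modification has no effect when first $t\to\infty$ and then $\tau\to\infty$.

*1) Finitely many dipoles matter.* The modification does not change sizes. By (12), we may restrict the product to the set $J$ of final dipoles with $\rho\ge\varepsilon$, whose number is bounded in probability. By (14) with $\tau=0$, all ends stay in a fixed large disc with high probability, before and after the modification. So we may also cut $f$ off smoothly outside that disc, which makes it uniformly continuous. Both errors are arbitrarily small, uniformly in $t$ and $\tau$.

*2) The translations are small.* Each is at most $|x-b|+rD_{t-\tau}$. By (14) and step 1, their effect vanishes.

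*3) The directions are already random.* Condition on the genealogical tree and on all sizes. Each splitting is then a triangle with known sides. Its two mirror images are equally likely, independently of the other splittings. The direction of a dipole is therefore the initial direction plus a sum $\sum\pm\vartheta$ along its ancestry, with independent signs. Here $\vartheta$ is the angle between a daughter and its parent.

The part of this sum collected during $[\tau,t-\tau]$ has Fourier coefficients $\Theta_n=\prod\cos n\vartheta$. Inserting the factor $|\cos n\vartheta|$ into the linear evolution behind (9) gives

$$\Big\langle\sum_j\ell_j^{2\gamma_c}|\Theta_n(j)|\Big\rangle=e^{t\chi(\gamma_c)-c_n(t-2\tau)},\qquad
c_n=\int dP\sum_{k=1,2}\Big(\frac{r_k}{r}\Big)^{2\gamma_c}\big(1-|\cos n\vartheta_k|\big),$$

where $k$ labels the two daughters. For $n\ne0$ we have $c_n>0$, so

$$\Big\langle\sum_{j\in J}|\Theta_n(j)|\Big\rangle\le\varepsilon^{-\gamma_c}(1+t)^{3/2}e^{-c_n(t-2\tau)}\to0 .$$

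By (d), with high probability the distinct ancestors of $J$ at time $t-\tau$ share no splitting in $[\tau,t-\tau]$. Given also the signs outside this interval, their directions are independent and asymptotically uniform.

After the translations, the product over $J$ depends on the remaining signs only through these directions. By step 1 it is an equicontinuous function of boundedly many angles, so it is uniformly approximated by trigonometric polynomials of bounded degree. Additional uniform rotations therefore leave its limiting mean unchanged.

We have shown that

$$\lim_{\tau\to\infty}\ \limsup_{t\to\infty}\big|1-U_tf-\Phi(\kappa_\tau\eta)\big|=0 .$$

Since $\Phi$ is continuous and strictly decreasing, $\kappa_\tau$ has a limit $\kappa\in[0,\infty]$, and $U_tf\to1-\Phi(\kappa\eta)$. Taking $f=N_0$ gives the convergence in the Coulomb case. In the confined case, take $f=N_\tau$, use (18), and let $\tau\to\infty$ in the same way.

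The bounds (15) and (19) at small $\xi$ show that $\kappa(b)$ is finite, uniformly in $b$.

To see that $\kappa(b)>0$, fix a large $\tau$. By (c) and (14), with probability at least $1/2$ the cascade at $t-\tau$ is free, lies in a fixed disc, and contains a dipole longer than a fixed length. On this compact set of dipoles $N_\tau$ is continuous. It is also strictly positive, because finitely many allowed splittings can bring the two ends near any prescribed points. Thus $\liminf N_t>0$, which completes the proof of (20).

### 3.4 Opacity at the Edge of the Gap

Take the limit of Section 3.3 with $T,t_g\to\infty$, and put $\omega=\kappa(b)\eta$. We prove that

$$\max_ip_i\to0\ \text{ in probability},\qquad \Omega\equiv\sum_ip_i\to\omega Z\ \text{ in law}. \tag{21}$$

By (14), the cascade is free up to $T$ with probability tending to one. By (15) or (19),

$$\max_ip_i^2\le C\,\xi\,\max_i\rho_i(T)\left[\frac{1+t}{(1+T)(1+t_g)}\right]^{3/(2\gamma_c)} .$$

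The bracket tends to zero, which proves the first statement. The single-exchange approximation of Ref. [16] is thus exact in this limit.

For the second statement, mark each final dipole independently with probability $N_0$. Let $n_u$ be the number of dipoles at time $u$ which have a marked descendant. By the branching property,

$$\langle(1-\zeta)^{n_u}\rangle=\Big\langle\prod_{i\ {\rm at}\ u}[1-\zeta N_{t-u}(x_i,y_i)]\Big\rangle,\qquad0\le\zeta\le1 . \tag{22}$$

*Reduction to an early time.* Choose $\tau_0$ so large that the cascade is free up to $t-\tau_0$ with high probability. A dipole at that time has a marked descendant with probability $N_{\tau_0}\le Cr_i^{2\mu}$. By (12), with high probability all such dipoles have $\rho\ge\varepsilon$, for a suitable $\varepsilon$. By (d), their ancestral lines do not separate between $\tau$ and $T$. Hence ${\rm Prob}(n_T\ne n_\tau)\to0$ when first $t\to\infty$ and then $\tau\to\infty$.

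*The early time.* Fix an integer $\tau$. As $t\to\infty$, the cascade up to $\tau$ is free with probability tending to one, and its dipoles shrink to $b$. Equation (20) gives

$$N_{t-\tau}(x_i,y_i)\to q_i=1-\Phi(\omega e^{-V_i}).$$

These amplitudes are bounded by the summable sequence $C\ell_i$. So (22) at $u=\tau$ tends to $\langle\prod(1-\zeta q_i)\rangle$.

By (a), $\prod(1-q_i)$ is the conditional mean of $e^{-\omega Z}$ given the cascade up to $\tau$. It therefore tends to $e^{-\omega Z}$ as $\tau\to\infty$. Also $\max q_i\to0$ in probability, since $e^{-V_i}=\rho_i^{\gamma_c}(1+\tau)^{-3/2}$. It follows that $\sum q_i\to\omega Z$.

Combining the two steps,

$$\Big\langle\prod_i(1-\zeta p_i)\Big\rangle\to\Phi(\zeta\omega),\qquad 0\le\zeta\le1 .$$

Because $\max p_i\to0$, the left side differs from $\langle e^{-\zeta\Omega}\rangle$ by a vanishing amount. Convergence of the Laplace transforms gives (21).

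## 4 From Hard to Soft Scattering

### 4.1 Cross Sections in the Scaling Region

By (21), the sum of all fan diagrams becomes an eikonal with the random opacity $\Omega=\eta\,\kappa(b)Z$. The integrands of $\sigma_{\rm tot}$, $\sigma_D$ and $\sigma_k$ tend to the means of

$$2(1-e^{-\Omega}),\qquad (1-e^{-\Omega})^2,\qquad e^{-2\Omega}\frac{(2\Omega)^k}{k!}, \tag{23}$$

the last by the Poisson limit theorem.

Before the limit, all three integrands are at most $2N_t$. This has an integrable bound in $b$, given by $N_t\le1$ together with (19), or with (16) for $1/2<\gamma<\gamma_c$. Dominated convergence gives $\sigma_{\rm tot}\to F(\eta)$, where

$$F(\eta)=2\int d^2b\,\big[1-\Phi(\kappa(b)\eta)\big].$$

The formula for $\sigma_D$ in (5) follows from

$$(1-e^{-\Omega})^2=2(1-e^{-\Omega})-(1-e^{-2\Omega}),$$

and that for $\sigma_k$ by differentiating $F$.

By (1), the step $Y\to Y+\Delta Y$ multiplies $\eta$ by a factor tending to 2. Therefore

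$$\frac{\sigma_{\rm tot}(Y+\Delta Y)}{\sigma_{\rm tot}(Y)}\to\frac{F(2\eta)}{F(\eta)}=2(1-R_D).$$

Taking the logarithm proves (6) for a dipole.

### 4.2 High Energy Limit at Fixed Size

In the Coulomb case let $\xi\to\infty$ with $r$ bounded, and write $b=\xi^{1/4}b'$. After inversion the dipole shrinks to the origin, and its scaling variable is $\xi/|xy|^2\to|b'|^{-4}$. Sections 3.3 and 3.4 apply to the inverted target. They give the limits (23) with

$$\Omega=\kappa_\infty Z\,|b'|^{-4\gamma_c},\qquad 0<\kappa_\infty<\infty .$$

By (16), the integrands are dominated by $C\min(1,|b'|^{-4\gamma})$ with $\gamma>1/2$. At fixed $Z$, change the integration variable from $|b'|$ to $\Omega$. For each function $g(\Omega)$ in (23), the corresponding cross section obeys

$$\frac{\sigma}{\sqrt\xi}\to\pi\,\langle(\kappa_\infty Z)^a\rangle\cdot a\int_0^\infty\frac{d\Omega}{\Omega^{1+a}}\,g(\Omega).$$

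The moment $\langle Z^a\rangle$ is finite by the small-$\omega$ behaviour of $\Phi$ in (a), because $a<1$. The target and the fluctuations of the cascade now enter only through a common factor. The remaining factor, $a\int d\Omega\,\Omega^{-1-a}g$, equals

$$2\,\Gamma(1-a),\qquad (2-2^a)\,\Gamma(1-a),\qquad 2^a\,\frac{a\,\Gamma(k-a)}{k!}$$

in the three cases. This proves (7) and (8) for a dipole.

### 4.3 Virtual Photons

A photon cross section is $\int d^2r\,Q^2w(Qr)\,\sigma(r)$, where $Q^2w$ is the squared wave function integrated over the quark momentum fraction $z_q$. For both polarizations $\int d^2u\,|u|\,w(u)$ is finite. In the more singular, transverse case it is bounded by a constant times $\int dz_q\,[z_q(1-z_q)]^{-1/2}$.

It therefore suffices to show that $\sigma_{\rm tot}(r)\le C\sqrt\xi$ for all $r$ and $t$. In the confined case this follows from (19). In the Coulomb case, note that $xy=b^2-(x-y)^2/4$. With $u=b^2$, the region $|xy|\le B$ has area

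$$\int_{|u-(x-y)^2/4|\le B}\frac{d^2u}{2|u|}\le\pi B .$$

The bound then follows from $N_t\le1$ and (16) with $\gamma>1/2$.

The limits may thus be taken under the $r$ integral. The relations (5) are linear in $F$ and unchanged by rescaling $\eta$, and the ratios (8) do not depend on $r$. Both results therefore hold for photons.

### 4.4 Concluding Remarks

**The hard end.** Let $\eta\to0$ after the scaling limit. The function $\kappa(b)$ is bounded, and by (16) or (19) it falls faster than $|b|^{-2-\epsilon}$ for some $\epsilon>0$. For a dipole, property (a) and dominated convergence then give

$$F(\eta)\sim2\eta\ln(1/\eta)\int d^2b\,\kappa(b).$$

Hence $R_D\to0$ and $\lambda_{\rm eff}\to\lambda_c$. This power exceeds $\lambda_{\rm BFKL}$ because it is measured at virtualities which grow with energy.

As a check, insert the usual front shape $F\propto\eta[\ln(1/\eta)+{\rm const}]$ into (5). One finds $R_D\simeq\ln2/\ln(1/\eta)$, which agrees with the sum of the even weights of Ref. [16].

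**The soft end.** Without confinement, the power at fixed virtuality is $a\lambda_c=2.442\,\bar\alpha$, only 12% below $\lambda_{\rm BFKL}$. One of the scenarios listed in Ref. [1] is a BFKL Pomeron strongly reduced by screening. Perturbative fan diagrams alone cannot produce such a reduction of the asymptotic power.

With confinement, (19) gives $F\le C\ln^2\eta$ for a dipole at large $\eta$. Averaged over successive steps $\Delta Y$, $\lambda_{\rm eff}$ then tends to zero and $R_D$ to $1/2$.

**The size of screening.** By (6), a diffractive fraction of 10% corresponds to a power 15% below $\lambda_c$. A reduction in the ratio $0.08/0.25$, as in another scenario of Ref. [1], would need $R_D=0.38$.

**Limitations.** The results are asymptotic, and no rate of convergence has been obtained. Running coupling, higher-order kernels and Pomeron loops are not included. The value $0.131$ is of the size seen at HERA, but HERA rapidities are too small for this to count as a test. For real hadrons, Result 2 can apply only while the interaction radius stays below the confinement length.

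## 5 Summary

In leading-logarithmic, large-$N_c$ QCD, the sum of fan diagrams reduces at high energy to an eikonal with a single random factor. In the scaling region, the energy dependence of the total cross section then determines the large-gap diffractive cross section and all cut-Pomeron cross sections. In particular, the effective intercept and the diffractive fraction are tied by (6), whatever the target and the confinement length.

Without confinement, the total and diffractive cross sections at fixed virtuality grow with the same power. Their ratio tends to $1-2^{1/(2\gamma_c)-1}$, independently of the virtuality, the target and the coupling. Whether (6) persists with running coupling remains open.
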